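\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\claim}[1]{\medskip\par\noindent{\bf Claim #1.}\ }
\newcommand{\remark}{\medskip\par\noindent{\bf Remark.}\ }

\title{The Keevash--Sudakov problem with three or more colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_k(n,H)$ be the largest number of edges that lie in no monochromatic copy of $H$ in a $k$-edge-coloring of $K_n$, and let $\ex_{k-1}(n,H)$ be the largest size of a union of $k-1$ $H$-free graphs on the same $n$ vertices. Clearly $g_k(n,H)\ge \ex_{k-1}(n,H)$. For $k=2$ this bound is asymptotically tight for every $H$, and Keevash and Sudakov proved that it is exact for edge-critical $H$ and large $n$. We show that for every $k\ge3$ there are connected edge-critical graphs for which it is off by $\Omega(n^2)$. This answers a question of Liu, Pikhurko and Sharifzadeh. We also determine the worst case: for connected $H$, the bound can overestimate the number of edges forced into monochromatic copies by any factor below $k/2$, and asymptotically by no more. In contrast, we prove that $g_k(n,H)=\ex_{k-1}(n,H)+O(1)$ for every bipartite graph $H$ and every $k$.
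\end{abstract}

\section{Introduction}

The {\it Tur\'an number} $\ex(n,H)$ is the largest size of an $n$-vertex graph with no copy of $H$. We write $t(n,r)$ for the size of the balanced complete $r$-partite graph on $n$ vertices. A graph is {\it edge-critical} if deleting some edge lowers its chromatic number.

An edge of an edge-colored $K_n$ is a {\it NIM-$H$ edge} if it lies in no monochromatic copy of $H$. Let $g_k(n,H)$ be the largest number of NIM-$H$ edges in a $k$-edge-coloring of $K_n$. Taking one color class to be $H$-free shows that $g_2(n,H)\ge\ex(n,H)$. Keevash and Sudakov proved the following.

\begin{theorem}[Keevash and Sudakov \cite{KS}]\label{KS}
If $H$ is $C_4$ or a non-bipartite edge-critical graph, then $g_2(n,H)=\ex(n,H)$ for all large $n$.
\end{theorem}

They asked whether this holds for every $H$. Ma \cite{Ma} and Liu, Pikhurko and Sharifzadeh \cite{LPS} proved it for large families of bipartite graphs, and Yuan \cite{Yuan} proved it for odd wheels. Exact equality can fail \cite{Yuan2,ZGH}. However, by \cite{LPS} the difference between the two sides is $o(n^2)$ for every $H$, and it is $O(1)$ for bipartite $H$. Thus with two colors it is always nearly optimal to give up one color and keep the other one $H$-free.

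In this paper we decide whether the same principle holds for more colors. Let $\ex_k(n,H)$ be the largest size of an $n$-vertex graph that has a $k$-edge-coloring with no monochromatic $H$. Giving up the last color yields
\begin{equation}\label{lower}
g_k(n,H)\ge \ex_{k-1}(n,H).
\end{equation}

For connected non-bipartite $H$, the two sides of (\ref{lower}) are governed by Ramsey-type numbers. Write $H\to G$ if there is a homomorphism from $H$ to $G$. Call an edge-coloring {\it $H$-avoiding} if $H$ has no homomorphism to any color class. Let $r_k(H)$ be the largest $r$ such that $K_r$ has an $H$-avoiding $k$-edge-coloring. Let $r_k^*(H)$ be the largest $r$ such that $K_r$ has an $H$-avoiding $k$-edge-coloring in which every vertex misses at least one of the $k$ colors. Then $r_k^*(H)\ge r_{k-1}(H)$, and it is well known that $\ex_{k-1}(n,H)=t(n,r_{k-1}(H))+o(n^2)$.

\begin{theorem}[Liu, Pikhurko and Sharifzadeh \cite{LPS}]\label{LPS}
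If $H$ is connected and non-bipartite, then $g_k(n,H)=t(n,r_k^*(H))+o(n^2)$.
\end{theorem}

Hence (\ref{lower}) is asymptotically tight if and only if $r_k^*(H)=r_{k-1}(H)$. In \cite{LPS} this equality is proved for all cliques when $k=3$ and for the triangle when $k=4$, and it is conjectured for all cliques. For general graphs the following question is raised there, in a form that allows a different forbidden graph in each color.

\begin{question}[Liu, Pikhurko and Sharifzadeh \cite{LPS}]\label{Q}
Can the inequality $r_k^*(H)\ge r_{k-1}(H)$ be strict?
\end{question}

Our first theorem answers this question for every $k\ge 3$ and determines how large the gap can be.

\begin{theorem}\label{main}
Let $k\ge3$.
\begin{itemize}
\item[(a)] Every connected non-bipartite graph $H$ satisfies $r_k^*(H)\le \frac k2\, r_{k-1}(H)$.
\item[(b)] Let $\delta>0$ and $g\geq 3$. For every sufficiently large $s$ there is a connected edge-critical graph $H$ of chromatic number $s+1$ and girth at least $g$ such that
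\[
r_k^*(H)\ge \Big(\frac k2-\delta\Big) r_{k-1}(H).
\]
\end{itemize}
\end{theorem}

By Theorem~\ref{LPS},
\[
\lim_{n\to\infty}\frac{\binom n2-\ex_{k-1}(n,H)}{\binom n2-g_k(n,H)}=\frac{r_k^*(H)}{r_{k-1}(H)} .
\]
So the supremum of this limit over connected non-bipartite graphs is exactly $k/2$. In particular, for $\delta<1/2$ the graphs in (b) satisfy $g_k(n,H)\ge\ex_{k-1}(n,H)+\Omega(n^2)$. Thus Theorem~\ref{KS} does not extend to three colors, even asymptotically. The conjecture of \cite{LPS} for cliques remains open.

For bipartite $H$ and $k\ge3$, Ma \cite{Ma} gave general bounds on $g_k(n,H)$ and found its asymptotic value for $H=C_4$. Trees were settled up to an additive constant in \cite{LPS}. Our second theorem covers all bipartite graphs.

\begin{theorem}\label{MAIN}
Let $k\ge2$, and let $H$ be a bipartite graph with $h$ vertices and at least two edges. For all large $n$,
\[
\ex_{k-1}(n,H)\le g_k(n,H)\le \ex_{k-1}(n,H)+2k^2h^4 .
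\]
In particular, $g_k(n,H)=(k-1+o(1))\,\ex(n,H)$.
\end{theorem}

Some additive constant is needed, already for $k=2$ \cite{ZGH}.

To prove Theorem~\ref{main}(b), we choose the $k$-edge-coloring first, at random, and construct $H$ afterwards. We select a monochromatic subgraph from every $(k-1)$-edge-coloring of a smaller complete graph and take the categorical product of the selected graphs. This use of products goes back to Burr, Erd\H{o}s and Lov\'asz \cite{BEL}. The difficulty is to show that the product maps to no color class of the random coloring. For this we prove a Hedetniemi-type statement for products of arbitrarily many expanders (Lemma~\ref{product}). Its proof draws on the work of Zhu \cite{Zhu} and T\'oth \cite{Toth} on independent sets in products, and on the analytic approach to graph products in \cite{ADFS,DFR}. It is also related to Wrochna's theorem \cite{Wrochna} that $C_4$-free graphs are multiplicative. The proof of Theorem~\ref{MAIN} builds on an idea from \cite{Ma,LPS}, which is to classify vertices by the colors they send to a bounded set.

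Section 2 describes the colorings and proves Theorem~\ref{main}(a). Section 3 contains the lemmas for Theorem~\ref{main}(b), which is proved in Section 4. Theorem~\ref{MAIN} is proved in Section 5.

\section{Colorings with many NIM edges}

We write $[k]=\{1,\dots,k\}$. Parts (i) and (ii) of the next proposition are known. We include them because they show how the finite colorings produce colorings of $K_n$. Part (iii) is Theorem~\ref{main}(a).

\begin{proposition}\label{basic}
Let $H$ be connected and non-bipartite, and let $k\ge2$. Then
\begin{itemize}
\item[(i)] $g_k(n,H)\ge t(n,r_k^*(H))$;
\item[(ii)] $\ex_{k-1}(n,H)=t(n,r_{k-1}(H))+o(n^2)$;
\item[(iii)] $r_k^*(H)\le\frac k2\,r_{k-1}(H)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a coloring attaining $r_k^*(H)$, and assign to each vertex a color that it misses.

(i) Blow the vertices up to parts of almost equal size, and color the pairs inside each part with its assigned color. Each color class is now a disjoint union of cliques on parts and a subgraph of a blow-up of the old color class. Since $H$ is connected, all edges between parts are NIM-$H$ edges.

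(ii) Put $r=r_{k-1}(H)$. A blow-up gives the lower bound. By the Erd\H{o}s--Stone theorem \cite{ES}, a graph with $t(n,r)+\Omega(n^2)$ edges contains a complete $(r+1)$-partite graph with parts of any prescribed size. Given a $(k-1)$-edge-coloring, repeated use of the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} shrinks these parts to size $|V(H)|$ so that any two are joined in a single color. The resulting coloring of $K_{r+1}$ is not $H$-avoiding, so there is a monochromatic $H$.

(iii) Let $X_j$ be the set of vertices assigned color $j$, and suppose that $X_1$ and $X_2$ are the two largest of these sets. On $X_1\cup X_2$, color $1$ occurs only inside $X_2$ and color $2$ only inside $X_1$. As $H$ is connected, merging these two colors leaves an $H$-avoiding coloring of $X_1\cup X_2$. Hence $r_{k-1}(H)\ge|X_1\cup X_2|\ge 2r_k^*(H)/k$.
\end{proof}

We now define the coloring for Theorem~\ref{main}(b). Fix $k\ge3$, let $N$ be large, and put
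\[
L=\log N,\qquad \ell=\lceil L^2\rceil .
\]
Let $V$ be the union of disjoint sets $V_1,\dots,V_k$ of size $N$. For distinct $w\in V_j$ and $w'\in V_{j'}$, where $j=j'$ is allowed, choose a color $\xi(ww')$ uniformly from $[k]\setminus\{j,j'\}$. All choices are independent. Every vertex of $V_j$ misses color $j$.

Let $\Gamma$ be the disjoint union of the color classes of $\xi$. That is, $V(\Gamma)=[k]\times V$, and $(\tau,w)$ is adjacent to $(\tau',w')$ if and only if $\tau=\tau'=\xi(ww')$. By convention, every equation involving $\xi(ww)$ is false.

A map defined on a finite non-empty set $A$ is {\it spread} if each of its fibers has at most $|A|/L^5$ elements.

\begin{proposition}\label{random}
For large $N$ the coloring $\xi$ can be chosen so that the following hold.
\begin{itemize}
\item[(i)] Each of the $k$ sets $[k]\times V_j$ induces a $K_{\ell,\ell}$-free subgraph of $\Gamma$.
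\item[(ii)] Let $r\le k$, and let $w_i:A\to V_{j_i}$ and $w_i':A'\to V_{j_i'}$ be spread maps for $i\in[r]$. Suppose that $w_1(u),\dots,w_r(u)$ are distinct for each $u\in A$, and that $w'_1(v),\dots,w'_r(v)$ are distinct for each $v\in A'$. Let $\tau_i\in[k]\setminus\{j_i,j_i'\}$. Then the proportion of pairs $(u,v)\in A\times A'$ with $\xi(w_i(u)w_i'(v))=\tau_i$ for all $i$ is
\[
\prod_{i=1}^r\frac1{|[k]\setminus\{j_i,j_i'\}|}+O(L^{-1/4}).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Denote the product in (ii) by $\pi$. Consider $2r\ell$ distinct vertices $a_i^p\in V_{j_i}$ and $b_i^q\in V_{j_i'}$, where $i\in[r]$ and $p,q\in[\ell]$. The $\ell^2$ events ``$\xi(a_i^pb_i^q)=\tau_i$ for all $i$'' are independent and have probability $\pi$. By Hoeffding's inequality, the proportion of them that occur is within $L^{-1/4}$ of $\pi$, except with probability at most $2\exp(-2L^{7/2})$. There are $\exp(O(L^3))$ choices of the vertices and colors. So we can fix $\xi$ such that the estimate holds for all choices.

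The case $r=1$, $j_1=j_1'$ gives (i), since then $\pi\le1/2$. For (ii), sample $\ell$ elements of $A$ and $\ell$ elements of $A'$ independently and uniformly. Their $2r\ell$ images are distinct with probability $1-O(\ell^2/L^5)=1-O(1/L)$. Apply the estimate to these images and take expectations.
\end{proof}

From now on we fix such a coloring $\xi$ for each large $N$. Note that
\begin{equation}\label{star}
H\not\to\Gamma\quad\Longrightarrow\quad r_k^*(H)\ge kN .
\end{equation}

\section{Lemmas for Theorem~\ref{main}}

\subsection{Expanders and their products}

A {\it weighted graph} is a finite simple graph $B$ with a symmetric probability distribution on ordered pairs $(x,y)$ of adjacent vertices. We call $(x,y)$ a {\it random edge}. Some edges may have probability zero, but we require the distribution $\mu$ of $x$ to be positive on every vertex. Put $Kf(x)=\E[f(y)\mid x]$. This operator is self-adjoint with respect to $\mu$, and all norms below are taken with respect to $\mu$. We write $N(I)$ for the set of vertices with a neighbor in $I$.

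\begin{definition}
Let $0<\lambda,\theta<1$. A weighted graph is a {\it $(\lambda,\theta)$-expander} if
\begin{itemize}
\item[(E1)] $\|Kf\|_2\le\lambda\|f\|_2$ whenever $\E f=0$;
\item[(E2)] $\|Kf\|_4\le\|f\|_2$ for all $f$;
\item[(E3)] $\mu(I)\le\theta\,\mu(N(I))$ for every independent set $I$.
\end{itemize}
\end{definition}

By (E1), an expander is connected, and any two vertex sets $A,A'$ satisfy
\begin{equation}\label{mixing}
\Prob(x\in A,\ y\in A')\ge\mu(A)\mu(A')-\lambda .
\end{equation}

The {\it product} $B_1\times\dots\times B_m$ has vertex set $\prod_j V(B_j)$, and two vertices are adjacent if they are adjacent in every coordinate. It maps homomorphically to each factor. If the factors are weighted, a random edge of the product is obtained by choosing independent random edges in the factors.

In the next lemma, the parts on (E1) and (E2) are standard. The part on (E3) is a weighted form of a theorem of T\'oth \cite{Toth}, and its proof uses a partition due to Zhu \cite{Zhu}.

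\begin{lemma}\label{tensor}
A product of $(\lambda,\theta)$-expanders is a $(\lambda,\theta)$-expander.
\end{lemma}

\begin{proof}
It suffices to treat two factors $B_1,B_2$, with operators $K_1,K_2$. The operator of the product is $K_1\otimes K_2$. Its eigenvalues are products of eigenvalues of the factors, which gives (E1). By (E2) for $B_1$, Minkowski's inequality and (E2) for $B_2$,
\[
\E|K_1K_2f|^4\le\E_{x_2}\big(\E_{x_1}|K_2f|^2\big)^2\le\Big(\E_{x_1}\big(\E_{x_2}|K_2f|^4\big)^{1/2}\Big)^2\le(\E f^2)^2 .
\]

For (E3), put $b=1/\theta$ and let $I$ be independent in the product. Let $S$ be the set of $(x,y)$ such that $(x',y)\in I$ for some neighbor $x'$ of $x$. Put $I_1=I\setminus S$ and $I_2=I\cap S$. For each $y$, the set $\{x:(x,y)\in I_1\}$ is independent in $B_1$, and every neighbor $x'$ of this set has $(x',y)\in S\setminus I$. Hence $\mu(S\setminus I)\ge b\mu(I_1)$.

Now fix $x$. Let $S_x=\{y:(x,y)\in S\}$, and let $J_x$ be the set of isolated vertices of $B_2[S_x]$. Since $I$ is independent, $(x,y)\in I_2$ implies $y\in J_x$. The section of $N(I)$ at $x$ is $N(S_x)$. It contains the disjoint sets $S_x\setminus J_x$ and $N(J_x)$, so its measure is at least $\mu(S_x)+(b-1)\mu(J_x)$. Averaging over $x$ gives
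\[
\mu(N(I))\ge\mu(S)+(b-1)\mu(I_2)=\mu(S\setminus I)+b\mu(I_2)\ge b\mu(I).\qedhere
\]
\end{proof}

Our expanders come from quasirandom graphs. Consider a sequence of graphs $B$ whose vertex sets $Z$ have size tending to infinity. We call the sequence {\it flat} if there are a constant $C\ge1$ and symmetric functions $\omega:Z\times Z\to[0,C]$, vanishing off the edges of $B$, such that
\[
\sum_{u\in A,\,v\in A'}\omega(u,v)=|A||A'|+o(|Z|^2)\quad\text{uniformly in }A,A'\subseteq Z .
\]
The independence number of $B$ is denoted by $\alpha(B)$.

\begin{lemma}\label{flat}
Fix $0<\lambda<1$, and let $B$ be flat with $\alpha(B)=o(|Z|)$. For large $|Z|$, some induced subgraph of $B$ on $(1-o(1))|Z|$ vertices can be weighted to form a $(\lambda,4C\alpha(B)/|Z|)$-expander in which every vertex has measure $(1+o(1))/|Z|$.
\end{lemma}

\begin{proof}
All but $o(|Z|)$ vertices have $\omega$-degree $(1+o(1))|Z|$. Delete the exceptions. As $\omega$ is bounded, all remaining degrees are still $(1+o(1))|Z|$. Choose a random edge with probability proportional to $\omega$. Then $\mu$ is as claimed, and the kernel $K(u,v)$ of $K$ with respect to $\mu$ equals $(1+o(1))\omega(u,v)\le2C$.

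The kernel $K-1$ is bounded and has integral $o(1)$ over every rectangle. The sum of the fourth powers of its eigenvalues is
\[
\E\prod_{i\in\mathbb Z_4}\big(K(u_i,u_{i+1})-1\big).
\]
This is $o(1)$, since for fixed $u_2,u_3$ the integrand is $K(u_0,u_1)-1$ times a bounded function of $u_0$ and a bounded function of $u_1$. So (E1) holds with some $\lambda'=o(1)$ in place of $\lambda$.

Write $f=a+f_0$ with $a$ constant and $\E f_0=0$, and put $F=Kf_0$. Then $\E F=0$, $\|F\|_2\le\lambda'\|f_0\|_2$ and $|F|\le2C\|f_0\|_2$. Therefore
\begin{align*}
\E(a+F)^4&\le a^4+8a^2\,\E F^2+3\,\E F^4\\
&\le a^4+8\lambda'^2a^2\|f_0\|_2^2+12C^2\lambda'^2\|f_0\|_2^4\le\big(a^2+\|f_0\|_2^2\big)^2,
\end{align*}
which is (E2). Finally, every vertex has a neighborhood of measure at least $1/(2C)$, and every independent set has measure at most $2\alpha(B)/|Z|$. This gives (E3).
\end{proof}

\subsection{Homomorphisms from products of expanders}

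For a positive integer $q$ and $0<\varepsilon<1$, put
\begin{equation}\label{constants}
\eta=\frac{\varepsilon^q}{3q},\qquad \lambda=\frac{\eta^2}{100},\qquad \gamma=\frac{\eta^2}4 .
\end{equation}
A {\it partial homomorphism} from $B$ to a graph $F$ is a pair $(D,\psi)$, where $D\subseteq V(B)$ and $\psi:B[D]\to F$ is a homomorphism.

\begin{definition}
A weighted graph $B$ {\it maps weakly} to $F$ if there are a set $U\subseteq V(B)$ with $\mu(U)\ge1-\varepsilon$ and a random partial homomorphism $(D,\psi)$ from $B$ to $F$ such that $\Prob(u,v\in D)\ge\gamma$ for all $u,v\in U$.
\end{definition}

The point of the following lemma is that no parameter depends on the number of factors.

\begin{lemma}\label{product}
Let $F$ be a graph whose vertex set is partitioned into $q$ sets, each inducing a $K_{\ell,\ell}$-free graph. Let $B_1,\dots,B_m$ be $(\lambda,\theta)$-expanders with $\theta\le\lambda^{13}\ell^{-9}$. If $B_1\times\dots\times B_m\to F$, then some $B_j$ maps weakly to $F$.
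\end{lemma}

\begin{proof}
We may assume that $m\ge2$. Let $\varphi$ be the homomorphism, let $\Omega$ be its domain, and put $\kappa=\lambda^4\ell^{-3}$. For $I\subseteq[m]$, write $x_I$ for the coordinates of $x$ in $I$, and put $I^c=[m]\setminus I$. Define
\[
E_I=\big\{x\in\Omega:\ \Prob_{z\sim\mu}\big(\varphi(z)=\varphi(x)\mid z_I=x_I\big)\ge\kappa\big\}.
\]
In particular, $E_{[m]}=\Omega$. Let $Y$ be one of the $q$ parts of $F$, and let $X=\varphi^{-1}(Y)$.

\claim{1} For every $I\subseteq[m]$, one of $X\setminus E_I$ and $X\setminus E_{I^c}$ has measure at most $\sqrt{3\lambda}$.

\begin{proof}
Let $(x,y)$ be a random edge of the product, and condition on $(x_I,y_{I^c})$. Then $x$ and $y$ are independent. Let $P$ and $Q$ be the sets of values in $Y$ that $\varphi(x)$ and $\varphi(y)$, respectively, take with positive conditional probability. Every vertex of $P$ is adjacent to every vertex of $Q$. Hence $|P|<\ell$ or $|Q|<\ell$.

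We bound the probability that $x\in X\setminus E_I$ and $|P|<\ell$. Fix $x_I$. For $a\in Y$, let $A_a=\{x_{I^c}:\varphi(x)=a\}$ and $f_a=K\mathbf 1_{A_a}$, where $K$ is the operator of $\prod_{j\in I^c}B_j$ (the identity on a one-point space if $I^c$ is empty). Thus $f_a(y_{I^c})$ is the conditional probability that $\varphi(x)=a$. The sums below run over the $a\in Y$ with $\mu(A_a)<\kappa$. When $|P|<\ell$, fewer than $\ell$ of the numbers $f_a(y_{I^c})$ are non-zero. By H\"older's inequality, Jensen's inequality and (E2) for the product, the probability in question, given $x_I$, is
\[
\E\Big[\mathbf 1_{|P|<\ell}\sum_af_a\Big]\le\ell^{3/4}\Big(\sum_a\E f_a^4\Big)^{1/4}\le\ell^{3/4}\Big(\sum_a\mu(A_a)^2\Big)^{1/4}\le\ell^{3/4}\kappa^{1/4}=\lambda .
\]
By symmetry, the probability that $y\in X\setminus E_{I^c}$ and $|Q|<\ell$ is also at most $\lambda$. So $\Prob(x\in X\setminus E_I,\ y\in X\setminus E_{I^c})\le2\lambda$, and (\ref{mixing}) gives the claim.
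\end{proof}

Call $x\in\Omega$ {\it $j$-stable} if there is an $x'\in\Omega$ such that $\varphi(x')=\varphi(x)$, $x'_j=x_j$, and $x_i'$ is adjacent to $x_i$ for all $i\ne j$.

\claim{2} There is a $j=j(Y)$ such that the points of $X$ that are not $j$-stable have total measure at most $\eta$.

\begin{proof}
Let $j\ge1$ be least with $\mu(X\setminus E_{\{1,\dots,j\}})\le\sqrt{3\lambda}$. Then also $\mu(X\setminus E_{\{j,\dots,m\}})\le\sqrt{3\lambda}$. This is trivial for $j=1$, and it follows from Claim 1 for $j>1$. Put $E=E_{\{1,\dots,j\}}\cap E_{\{j,\dots,m\}}$.

Fix $x_j$, and regard the other coordinates as a pair $(x_{<j},x_{>j})$. For $a\in V(F)$, let $A_a$ be the set of pairs for which $\varphi(x)=a$. If such a pair gives a point of $E$, then the sections of $A_a$ at $x_{<j}$ and at $x_{>j}$ both have measure at least $\kappa$. By Markov's inequality, this confines each of $x_{<j}$ and $x_{>j}$ to a set of measure at most $\mu(A_a)/\kappa$. Hence the sets $A_a$ with $\mu(A_a)<\kappa^3$ meet $E$ in total measure at most $\sum\mu(A_a)^2/\kappa^2\le\kappa$.

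There are at most $\kappa^{-3}$ other sets $A_a$. In each of them, the points that are not $j$-stable form an independent set of $\prod_{i\ne j}B_i$, which has measure at most $\theta$ by Lemma~\ref{tensor}. Averaging over $x_j$, we bound the measure in the claim by
\[
2\sqrt{3\lambda}+\kappa+\theta\kappa^{-3}\le2\sqrt{3\lambda}+2\lambda\le\eta.\qedhere
\]
\end{proof}

Let $J$ be the set of indices $j(Y)$, so that $|J|\le q$. Let $U_j$ be the set of $v\in V(B_j)$ with $\Prob(x\text{ is $j$-stable}\mid x_j=v)\ge\eta$. Suppose that $\mu(U_j)<1-\varepsilon$ for all $j\in J$. Then the set of $x$ with $x_j\notin U_j$ for all $j\in J$ has measure at least $\varepsilon^q$. Its points that are $j$-stable for some $j\in J$ have measure at most $q\eta$, by the definition of $U_j$. Its other points have measure at most $q\eta$, by Claim 2. This contradicts (\ref{constants}). So we can fix $j$ with $\mu(U_j)\ge1-\varepsilon$.

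Choose a random edge $(y^1,y^2)$ of $\prod_{i\ne j}B_i$, and independently choose a uniform $b(v)\in\{1,2\}$ for each $v\in V(B_j)$. Define
\[
D=\{v:(v,y^{b(v)})\text{ is $j$-stable}\},\qquad\psi(v)=\varphi(v,y^{b(v)}).
\]
Let $uv$ be an edge of $B_j[D]$. If $b(u)\ne b(v)$, then $(u,y^{b(u)})$ and $(v,y^{b(v)})$ are adjacent. If $b(u)=b(v)$, then the point witnessing the stability of $(u,y^{b(u)})$ is adjacent to $(v,y^{b(v)})$. In both cases $\psi(u)\psi(v)$ is an edge of $F$. So $(D,\psi)$ is a partial homomorphism. For distinct $u,v\in U_j$, (\ref{mixing}) gives $\Prob(u,v\in D)\ge\frac12(\eta^2-\lambda)\ge\gamma$, and also $\Prob(u\in D)\ge\eta\ge\gamma$.
\end{proof}

\subsection{Other lemmas}

We need two standard consequences of Szemer\'edi's regularity lemma; see \cite{KoSi,CF}. Here $e(A,A')$ counts the ordered pairs in $A\times A'$ that form edges, and $e_i(A,A')$ counts those of color $i$.

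\begin{lemma}\label{regular}
For all $k$ and $d,\delta>0$ there is a $\beta>0$ such that the following hold when $|W|$ is sufficiently large.
\begin{itemize}
\item[(i)] For every $k$-edge-coloring of the complete graph on $W$, there are $Z\subseteq W$ with $|Z|\ge\beta|W|$ and $d_1,\dots,d_k\in[0,1]$ such that $\big|e_i(A,A')-d_i|A||A'|\big|\le\delta|Z|^2$ for all $i$ and all $A,A'\subseteq Z$.
\item[(ii)] For every bipartite graph of density at least $d$ with classes $W,W'$ of equal size, there are $Z\subseteq W$ and $Z'\subseteq W'$ with $|Z|=|Z'|\ge\beta|W|$, and $d'\ge d/2$, such that $\big|e(A,A')-d'|A||A'|\big|\le\delta|Z|^2$ for all $A\subseteq Z$ and $A'\subseteq Z'$.
\end{itemize}
\end{lemma}

For (ii), one takes a dense regular pair. For (i), one uses the theorems of Tur\'an and Ramsey to find many clusters that are pairwise regular with almost equal density vectors, and takes their union.

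The last lemma is the sparse incomparability lemma. We use it only to obtain large girth.

\begin{lemma}[Ne\v set\v ril and R\"odl \cite{NR}; see also \cite{NZ}]\label{sparse}
If $P\not\to F$, then for every $g$ there is a graph $H$ of girth at least $g$ such that $H\to P$ and $H\not\to F$.
\end{lemma}

\section{Proof of Theorem~\ref{main}}

It remains to prove part (b). Fix $0<\varepsilon<1/(40k)$, and define $\lambda$ and $\gamma$ by (\ref{constants}) with $q=k$. Put
\[
M=\lceil(2+20k\varepsilon)N\rceil\le3N,\qquad\theta=L^{-20}.
\]
The next proposition supplies the factors of our product.

\begin{proposition}\label{key}
For large $N$, every $(k-1)$-edge-coloring of $K_M$ has a monochromatic subgraph that can be weighted to form a $(\lambda,\theta)$-expander which does not map weakly to $\Gamma$.
\end{proposition}

\begin{proof}
Suppose that for infinitely many $N$ there is a coloring $c:E(K_M)\to[k-1]$ in which every monochromatic $(\lambda,\theta)$-expander maps weakly to $\Gamma$. Let $G_1,\dots,G_{k-1}$ be its color classes. All asymptotic statements refer to this sequence of $N$. To prove a claim for all large $N$, we may start from a sequence of counterexamples and pass to subsequences.

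Our assumption and Lemma~\ref{flat} give the following.

\claim{1} Let $B$ be a flat monochromatic subgraph with vertex set $Z$ and $\alpha(B)\le|Z|/L^{21}$. Then there are $U\subseteq Z$ with $|U|\ge(1-2\varepsilon)|Z|$ and a random partial homomorphism $(D,\psi)$ from $B$ to $\Gamma$ such that $\Prob(u,v\in D)\ge\gamma$ for all $u,v\in U$.

\medskip

Let $j\in[k]$, and let $\sigma:[k-1]\to[k]\setminus\{j\}$ be a bijection. A set $A\subseteq V(K_M)$ is {\it aligned}, of {\it type} $(j,\sigma)$, if there is an injective map $w:A\to V_j$ such that
\[
\sigma(c(uv))=\xi(w(u)w(v))\quad\text{for all distinct }u,v\in A .
\]
We shall cover most of $K_M$ by aligned sets. We then show that at most two types occur, and that neither covers many more than $N$ vertices.

\claim{2} Let $W\subseteq V(K_M)$ with $|W|\ge\sqrt N$. Suppose that $\alpha(G_i[W])\le|W|/L^{25}$ for every color $i$ that occurs in $W$. Then all $k-1$ colors occur in $W$, and $W$ contains an aligned set of size at least $|W|/L$.

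\begin{proof}
Apply Lemma~\ref{regular}(i) with $\delta$ tending to zero slowly enough that $|Z|\ge|W|/\sqrt L$. Pass to a subsequence along which every $d_i$ converges, and let $S$ be the set of colors with positive limit. For $i\in S$ the graph $G_i[Z]$ is flat, with weight $1/d_i$ on each edge.

Apply Claim 1 to each of these graphs, and choose the partial homomorphisms $(D_i,\psi_i)$ independently. The sets $U_i$ have at least $|Z|/2$ common vertices. So for some outcome $|\bigcap_{i\in S}D_i|\ge\gamma^k|Z|/2$. Write $\psi_i(u)=(\tau_i(u),w_i(u))$. By the pigeonhole principle, there is a set $A\subseteq\bigcap_{i\in S} D_i$ of size $\Omega(|Z|)$ on which the following data are constant: the colors $\tau_i$, the classes $V_{j_i}$ containing $w_i(u)$, and the set of pairs $i,i'$ with $w_i(u)=w_{i'}(u)$. Each fiber of $w_i$ on $A$ is independent in $G_i$, so $w_i$ is spread on $A$.

All but $o(|A|^2)$ pairs $uv$ in $A$ have a color in $S$. Each such pair satisfies
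\begin{equation}\label{cover}
\xi(w_i(u)w_i(v))=\tau_i\quad\text{for }i=c(uv).
\end{equation}
Partition $S$ into groups, putting $i$ and $i'$ together when $w_i=w_{i'}$ on $A$. Suppose that for every group, with class $V_j$ say, some color of $[k]\setminus\{j\}$ differs from all the $\tau_i$ of that group. Apply Proposition~\ref{random}(ii) to one map from each group and to these omitted colors. It gives a positive proportion of pairs with $\xi(w_i(u)w_i(v))\ne\tau_i$ for all $i\in S$, a contradiction.

Hence the colors $\tau_i$ of some group include all of $[k]\setminus\{j\}$. Since $|S|\le k-1$, this group is $S=[k-1]$, and $i\mapsto\tau_i$ is a bijection onto $[k]\setminus\{j\}$. Now (\ref{cover}) holds for every pair in $A$, and all the maps $w_i$ coincide. So $A$ is aligned.
\end{proof}

\claim{3} $\alpha(G_i)\le N/L^{30}$ for every $i$.

\begin{proof}
Otherwise, let $W$ be a larger independent set of $G_i$. As long as some color occurring in $W$ has an independent set of size more than $|W|/L^{25}$ in $W$, replace $W$ by that set. Each step removes a color, so the process stops after fewer than $k$ steps with $|W|\ge\sqrt N$. By Claim 2, color $i$ occurs in the final set, a contradiction.
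\end{proof}

By Claims 2 and 3, every set of at least $\varepsilon N$ vertices contains an aligned set of size $\lceil N/L^2\rceil$. Choose disjoint aligned sets of this size that cover all but at most $\varepsilon N$ vertices, and call them {\it blocks}. There are at most $3L^2$ blocks. Fix a type and a map for each block, and denote the union of these maps by $w$.

\claim{4} Let $D$ be a subset of a block of type $(j,\sigma)$, and let $\psi:G_i[D]\to\Gamma$ be a homomorphism. Then $\psi(u)=(\sigma(i),w(u))$ for all but at most $N/L^5$ vertices $u\in D$.

\begin{proof}
Otherwise there is a set $A$ of $\Omega(N/L^5)$ exceptions on which $\psi(u)=(\tau,w'(u))$ with $\tau$ fixed and $w'(u)$ in a fixed class $V_{j'}$. We may also assume that $w'$ agrees with $w$ either everywhere or nowhere on $A$. The map $w$ is spread on $A$ because it is injective, and $w'$ is spread by Claim 3.

Suppose first that $w'=w$ on $A$, so that $\tau\ne\sigma(i)$. By Proposition~\ref{random}(ii), some pair $uv$ in $A$ has $\xi(w(u)w(v))=\sigma(i)$. Then $uv$ is an edge of $G_i$ that $\psi$ does not preserve.

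In the other case, use $k\ge3$ to choose $\tau'\in[k]\setminus\{j',\tau\}$. By Proposition~\ref{random}(ii), some pair $uv$ in $A$ has $\xi(w(u)w(v))=\sigma(i)$ and $\xi(w'(u)w'(v))=\tau'$. This gives the same contradiction.
\end{proof}

\claim{5} Let $A$ and $A'$ be distinct blocks, of types $(j,\sigma)$ and $(j',\sigma')$. Then all but $o(|A|^2)$ pairs $(u,v)\in A\times A'$ satisfy
\begin{equation}\label{consistent}
\sigma(c(uv))=\sigma'(c(uv))=\xi(w(u)w(v)).
\end{equation}
The error term is uniform in the two blocks.

\begin{proof}
Otherwise, along a subsequence, there are two blocks and a color $i$ such that the pairs of color $i$ violating (\ref{consistent}) have density at least some constant $d>0$. Call these pairs {\it bad}. Apply Lemma~\ref{regular}(ii) to the graph of bad pairs, with $\delta$ tending to zero slowly. We obtain $Z\subseteq A$ and $Z'\subseteq A'$ with $|Z|=|Z'|\ge N/L^3$, and $d'\ge d/2$.

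Let $B$ consist of $G_i[Z]$, $G_i[Z']$ and the bad pairs between $Z$ and $Z'$. Give weight $k-1$ to the edges inside $Z$ and $Z'$, and weight $1/d'$ to the bad pairs. By Proposition~\ref{random}(ii) and the choice of $Z$ and $Z'$, these weights show that $B$ is flat. By Claim 3, $\alpha(B)\le2N/L^{30}$. So Claim 1 applies.

The set $U$ contains at least half of each of $Z$ and $Z'$. Hence some outcome $(D,\psi)$ has $|D\cap Z||D\cap Z'|\ge\gamma|Z|^2/4$. By Claim 4, after deleting $o(|Z|)$ vertices from $D$ we have $\psi(u)=(\sigma(i),w(u))$ on $D\cap Z$ and $\psi(v)=(\sigma'(i),w(v))$ on $D\cap Z'$. Both sets still have size $\Omega(|Z|)$, so a bad pair $uv$ joins them. But the adjacency of $\psi(u)$ and $\psi(v)$ in $\Gamma$ is exactly (\ref{consistent}), a contradiction.
\end{proof}

\claim{6} The blocks have at most two different types.

\begin{proof}
Take two blocks as in Claim 5. By Proposition~\ref{random}(ii), each $\tau\in[k]\setminus\{j,j'\}$ equals $\xi(w(u)w(v))$ for a positive proportion of the pairs between them. So (\ref{consistent}) gives
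\begin{equation}\label{agree}
\sigma^{-1}(\tau)=\sigma'^{-1}(\tau)\quad\text{for all }\tau\in[k]\setminus\{j,j'\}.
\end{equation}
If $j=j'$, the two types are equal. If $j\ne j'$, exactly one element of $[k-1]$ does not occur in (\ref{agree}), and therefore $\sigma^{-1}(j')=\sigma'^{-1}(j)$. Three different types $(j,\sigma)$, $(j',\sigma')$, $(j'',\sigma'')$ would thus have distinct $j,j',j''$ and satisfy
\[
\sigma^{-1}(j')=\sigma'^{-1}(j)=\sigma''^{-1}(j)=\sigma^{-1}(j''),
\]
which is impossible.
\end{proof}

Let $W$ be the union of the blocks of a most frequent type $(j,\sigma)$. Then
\[
|W|\ge(M-\varepsilon N)/2\ge(1+9k\varepsilon)N .
\]
The map $w:W\to V_j$ has fibers of size at most $3L^2$. By Claim 5, $\sigma(c(uv))=\xi(w(u)w(v))$ for all but $o(N^2)$ pairs in $W$. Hence, by Proposition~\ref{random}(ii), every $G_i[W]$ is flat, with weight $k-1$ on each edge.

By Claim 3, we can apply Claim 1 to these $k-1$ graphs. The sets $U_i$ have at least $|W|-6k\varepsilon N\ge(1+3k\varepsilon)N$ common vertices. Since $w$ takes at most $N$ values on $W$, these vertices contain at least $k\varepsilon N$ disjoint pairs $\{u,v\}$ with $w(u)=w(v)$. Choose the partial homomorphisms $(D_i,\psi_i)$ independently. For some outcome, at least $\gamma^kk\varepsilon N$ of the pairs lie in every $D_i$.

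Summed over all blocks and colors, Claim 4 allows at most $3kN/L^3$ exceptions. So one of our pairs satisfies
\[
\psi_i(u)=(\sigma(i),w(u))=(\sigma(i),w(v))=\psi_i(v)\quad\text{for all }i .
\]
For $i=c(uv)$ this is impossible, because $\psi_i$ is a homomorphism and $\Gamma$ has no loops. This proves the proposition.
\end{proof}

We can now construct $H$. Given a large $s$, let $N=\lfloor\exp(s^{1/19})\rfloor$, so that $L^{19}\le s<L^{20}$. For each $(k-1)$-edge-coloring of $K_M$, choose an expander as in Proposition~\ref{key}. Let $P$ be the product of all the chosen expanders. Then $P$ maps to a color class of every such coloring, and so
\begin{equation}\label{ramsey}
H\to P\quad\Longrightarrow\quad r_{k-1}(H)<M .
\end{equation}
By Lemma~\ref{tensor}, $P$ is connected and its independent sets have measure at most $L^{-20}<1/s$. Hence $P\not\to K_s$.

Next we show that $P\times K_s\not\to\Gamma$. By Lemma~\ref{flat}, $K_s$ contains a clique $Q$ on $(1-o(1))s$ vertices that is a $(\lambda,4/s)$-expander with almost uniform measure. By Proposition~\ref{random}(i), every clique of $\Gamma$ has fewer than $2k\ell=o(s)$ vertices. So every partial homomorphism from $Q$ to $\Gamma$ has a domain of size $o(s)$, and $Q$ does not map weakly to $\Gamma$. For large $N$, both $\theta$ and $4/s$ are smaller than $\lambda^{13}\ell^{-9}=\Theta(L^{-18})$. Thus Lemma~\ref{product} applies to $Q$ together with the factors of $P$, and it gives $P\times Q\not\to\Gamma$, as required.

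By Lemma~\ref{sparse}, there is a graph $H_1$ of girth at least $g$ with $H_1\to P\times K_s$ and $H_1\not\to\Gamma$. Passing to a component, we may assume that $H_1$ is connected. By the same lemma, there is a graph $H_2$ of girth at least $g$ with $H_2\to P$ and $H_2\not\to K_s$. Replace $H_2$ by a minimal subgraph that is not $s$-colorable. Then $H_2$ is connected, has chromatic number $s+1$, and becomes $s$-colorable when any edge is deleted.

Fix homomorphisms from $H_1$ and $H_2$ to $P$, and a vertex $v_i$ in each $H_i$. Since $P$ is connected, the images of $v_1$ and $v_2$ are joined by a walk of positive length. Let $H$ be obtained from the disjoint union of $H_1$ and $H_2$ by joining $v_1$ to $v_2$ with a new path of that length.

The graph $H$ is connected and has girth at least $g$ and chromatic number $s+1$. Deleting an edge of $H_2$ makes it $s$-colorable, so it is edge-critical. Moreover, $H\to P$ and $H\not\to\Gamma$. By (\ref{star}) and (\ref{ramsey}),
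\[
\frac{r_k^*(H)}{r_{k-1}(H)}\ge\frac{kN}{M-1}\ge\frac{k}{2+20k\varepsilon},
\]
which tends to $k/2$ as $\varepsilon\to0$. This completes the proof of Theorem~\ref{main}.\qed

\remark The numbers $r_k(H)$ and $r_k^*(H)$ depend only on the homomorphism class of $H$. An odd wheel $W_{2m+1}$ is homomorphically equivalent to $K_3$. So for odd wheels, (\ref{lower}) is asymptotically tight when $k\le4$ by \cite{LPS}, and for larger $k$ its tightness is equivalent to the open case of the triangle.

\section{Proof of Theorem~\ref{MAIN}}

In this section $H$ is a bipartite graph with $h$ vertices and at least two edges. Since $n$ is large, we may assume that $H$ has no isolated vertices. We shall often use that every edge of $K_{h,h}$ lies in a copy of $H$.

\subsection{Lemmas for Theorem~\ref{MAIN}}

The order of magnitude of $\ex(n,H)$ is unknown for most $H$. The following weak regularity property is enough for us.

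\begin{lemma}\label{smooth}
Uniformly in $0\le m\le n$, we have $\ex(n-m,H)\le\big(1-m^2/n^2+o(1)\big)\ex(n,H)$.
\end{lemma}

\begin{proof}
{\bf Case 1.} $H$ contains a cycle. Then $\ex(n,H)/n\to\infty$. Let $F$ be a component of $H$. Taking a disjoint union gives $\ex(n-m,F)+\ex(m,F)\le\ex(n,F)$. Taking a random set of $m$ vertices gives $\ex(m,F)\ge\frac{m(m-1)}{n(n-1)}\ex(n,F)$. Therefore
\[
\ex(n-m,F)\le\Big(1-\frac{m(m-1)}{n(n-1)}\Big)\ex(n,H).
\]
Embedding the components one at a time shows that $\ex(n-m,H)\le\max_F\ex(n-m,F)+hn$, and the lemma follows.

\medskip

\noindent{\bf Case 2.} $H$ is a forest. Then $\lfloor n/2\rfloor\le\ex(n,H)\le hn$. It suffices to show that $\ex(n,H)/n$ converges, since then the lemma holds even with $m/n$ in place of $m^2/n^2$. Let $\rho$ be the upper limit and let $\delta>0$ be small. Take an $H$-free graph $G$ with a large number $p$ of vertices and at least $(\rho-\delta)p$ edges.

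Put $f(q)=h^22^{h(q+1)}$, $q_0=0$ and $q_{i+1}=q_i+f(q_i)$. Order the vertices of $G$ by decreasing degree. For some $i\le\lceil2h/\delta\rceil$, the vertices in positions $q_i+1,\dots,q_{i+1}$ have total degree at most $\delta p$. Let $Q$ be the set of the first $q_i$ vertices.

A {\it pattern} is a connected induced subgraph $F$ of $H$ together with a set $Q_v\subseteq Q$ for each $v\in V(F)$. An {\it occurrence} of it is a copy of $F$ outside $Q$ in which the image of each $v$ is adjacent to all of $Q_v$. As long as some pattern occurs but does not have $h$ disjoint occurrences, delete the vertices of a maximal family of disjoint occurrences. This destroys the pattern for good. In total we delete at most $f(q_i)$ vertices, all outside $Q$, and hence at most $\delta p$ edges. Let $G'$ be the remaining graph.

Glue any number of copies of $G'$ along $Q$. Suppose that the result contains a copy of $H$. After removing $Q$ from this copy, each component, together with its attachments to $Q$, gives a pattern that occurs in $G'$. Each such pattern has $h$ disjoint occurrences in $G'$, so we can greedily embed $H$ in $G'$, a contradiction. Hence
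\[
\liminf_{n\to\infty}\frac{\ex(n,H)}n\ge\rho-2\delta-\frac{q_i^2}{p}.
\]
As $q_i$ is bounded in terms of $h$ and $\delta$, we may let $p\to\infty$ and then $\delta\to0$.
\end{proof}

In a $k$-edge-coloring of $K_n$, an {\it $i$-neighbor} of a vertex is a vertex joined to it in color $i$. An {\it $i$-blocker} is a non-empty set of at most $h$ vertices with at most $kh^2$ common $i$-neighbors.

\begin{lemma}\label{blocker}
If more than $2k^2h^4$ NIM-$H$ edges have color $i$, then there are $kh$ disjoint $i$-blockers.
\end{lemma}

\begin{proof}
Suppose not, and let $Z$ be the union of a maximal family of disjoint $i$-blockers. Then $|Z|\le kh^2-h$. Let $uv$ be a NIM-$H$ edge of color $i$ with $v\notin Z$.

Assume that $u$ has more than $kh^2$ $i$-neighbors. Choose a set $R$ of $h$ of them that contains $v$ and avoids $Z$. Since $R$ is not a blocker, it has at least $h$ common $i$-neighbors, including $u$. So $uv$ lies in a monochromatic $K_{h,h}$, a contradiction.

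Thus $\{u\}$ is an $i$-blocker, and so $u\in Z$. It follows that at most $\binom{|Z|}2+kh^2|Z|\le2k^2h^4$ NIM-$H$ edges have color $i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{MAIN}}

Following Ma \cite{Ma}, place $k-1$ extremal $H$-free graphs randomly on the same $n$ vertices. Any two of them share $\ex(n,H)^2/\binom n2=o(\ex(n,H))$ edges on average. Hence
\begin{equation}\label{overlay}
\ex_{k-1}(n,H)=(k-1+o(1))\,\ex(n,H).
\end{equation}

Consider a coloring attaining $g_k(n,H)$. The NIM-$H$ edges of any one color form an $H$-free graph. So if some color has at most $2k^2h^4$ NIM-$H$ edges, we are done. Suppose that every color has more.

Let $\delta=2^{-k}/(10k)$. By random sampling, there is a set $S_0$ of size $O(1)$ with the following property: for all but at most $\delta n$ pairs $(v,i)$ such that $v$ has at least $\delta n$ $i$-neighbors, at least $h$ of these neighbors lie in $S_0$. By Lemma~\ref{blocker}, we can choose $kh$ disjoint $i$-blockers for each color $i$. Let $S$ be the union of $S_0$ and all these blockers, so that $|S|=O(1)$. For a vertex $v$, define
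\[
A(v)=\{i\in[k]: v\text{ has at least $h$ $i$-neighbors in }S\}.
\]
Let $p_i$ be the proportion of vertices $v$ with $i\in A(v)$.

\claim{1} $\sum_ip_i^2\ge1+2^{-k-1}$.

\begin{proof}
Fix a color $i$. All but $O(1)$ vertices $v$ lie outside $S$ and send an edge of a color other than $i$ to each of the chosen $i$-blockers. Among these $kh$ edges, some color occurs at least $h$ times, and so $A(v)\not\subseteq\{i\}$. As this holds for each $i$, all but $O(1)$ vertices have $|A(v)|\ge2$.

Choose vertices $u$ and $v$ independently and uniformly. By the choice of $S_0$, the color of $uv$ lies in $A(u)\cap A(v)$ with probability at least $1-2(k+1)\delta-o(1)$. By the Cauchy--Schwarz inequality, $A(u)=A(v)$ with probability at least $2^{-k}$. Therefore
\begin{align*}
\sum_ip_i^2=\E|A(u)\cap A(v)|&\ge\Prob\big(|A(u)\cap A(v)|\ge1\big)+\Prob\big(|A(u)\cap A(v)|\ge2\big)\\
&\ge1-2(k+1)\delta+2^{-k}-o(1)\ge1+2^{-k-1}.\qedhere
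\end{align*}
\end{proof}

\claim{2} At most $(1-p_i^2+o(1))\,\ex(n,H)$ NIM-$H$ edges have color $i$.

\begin{proof}
For each set $Q\subseteq S$ of size $h$, let $Y_Q$ be its set of common $i$-neighbors. Let $Y$ be the union of the sets $Y_Q$ with $|Y_Q|>h$. Then $|Y|=p_in-O(1)$. By Lemma~\ref{smooth}, it suffices to show that only $o(\ex(n,H))$ NIM-$H$ edges of color $i$ meet $Y$.

Suppose first that $H$ contains a cycle. No vertex $x$ sends $h$ NIM-$H$ edges of color $i$ to a set $Y_Q$. Otherwise their other ends would form a monochromatic $K_{h,h}$ with $x$ and $h-1$ vertices of $Q\setminus\{x\}$. So $O(n)=o(\ex(n,H))$ such edges meet $Y$.

Now suppose that $H$ is a forest. Let $xy$ be an edge of color $i$ with $y\in Y_Q$ and $|Y_Q|>h$. Map a leaf of $H$ to $x$ and its neighbor to $y$. This extends to an embedding of $H$ in color $i$, using the complete bipartite graph between $Q\setminus\{x\}$ and $Y_Q\setminus\{x\}$. So no NIM-$H$ edge of color $i$ meets $Y$.
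\end{proof}

By Claims 1 and 2, $g_k(n,H)\le(k-1-2^{-k-1}+o(1))\,\ex(n,H)$. This contradicts (\ref{lower}) and (\ref{overlay}), and Theorem~\ref{MAIN} is proved.\qed

\end{document}
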